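\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,fullpage}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem*{MT}{Main Theorem}
\newtheorem*{GF}{Gluing Formula}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{algorithm}[equation]{Algorithm}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\kbar}{\overline{k}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Lc}{\mathcal{L}}
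\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Gluing curves of genus 1 and 2 along their $n$-torsion over any field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be the quotient of the product of the Jacobians of curves of genus $1$
and $2$ over a field $k$ by a maximal isotropic subgroup scheme of the
$n$-torsion. We give an exact algorithm that decides whether $A$ is a twist of
a Jacobian and, if so, finds the curve and the twist. Both $n$ and the
characteristic of $k$ are arbitrary, and the curve may be hyperelliptic. This
extends a theorem of Hanselman, Schiavone and Sijsling, which treats plane
quartics for $n=2$ in characteristic other than $2$. In their setting we also
prove a closed formula of one line, which covers every smooth quartic gluing,
and we determine all hyperelliptic gluings.
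\end{abstract}

\maketitle

\section*{Introduction}

A principally polarized abelian threefold over an algebraically closed field is
either a product or a Jacobian. Over a general field $k$ there is a further
possibility, observed by Serre: it can be a non-trivial quadratic twist of the
Jacobian of a plane quartic. To \emph{glue} a curve $X$ of genus $1$ and a
curve $Y$ of genus $2$ along their $n$-torsion is to form a principally
polarized quotient
\begin{equation}\label{eq:A}
  A=(\Jac(X)\times\Jac(Y))/G
\end{equation}
by a maximal isotropic subgroup $G$ of the $n$-torsion, and to find the curve
$Z$ of genus $3$ and the twist that give rise to $A$. This article solves that
problem for every $n$ and every $k$.

\subsection*{Previous work}

Two elliptic curves were glued by Frey and Kani \cite{FK}, and Kani \cite{Kani}
determined when the result is a product. Three elliptic curves were glued along
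their $2$-torsion by Howe, Lepr\'evost and Poonen \cite{HLP}; for
characteristic $2$, see Nart and Ritzenthaler \cite{NR}.

Our starting point is the Main Theorem of Hanselman, Schiavone and Sijsling
\cite{HSS}. It gives an algorithm for $Z$ and the twist in \eqref{eq:A} when
$n=2$, the characteristic is not $2$, and $Z$ is a plane quartic. The
underlying formulae were found by interpolation. In their general form they are
too long to print, and their degeneracy locus is left open. The opposite
passage, from $Z$ to $Y$, is due to Ritzenthaler and Romagny \cite{RR}, and the
complex geometry of the case $n=2$ is studied in \cite{Barth,CLMP}. For odd
primes $n$ and $k=\mathbb{Q}$, Saengrungkongka and Walsh \cite{SW} search for
suitable $G$ and compute $Z$ numerically from periods. They leave open the
problem of telling a priori whether $A$ is a Jacobian.

Algebraic methods for isogenies were developed by Lubicz and Robert \cite{LR}
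and by Couveignes and Ezome \cite{CE}. Milio \cite{Milio} and Tian \cite{Tian}
compute $(\ell,\ell,\ell)$-isogenies between Jacobians of genus $3$, for odd
primes $\ell$ and characteristic not dividing $2\ell$. Outside characteristic
$2$, Serre's obstruction has been described by a modular form in \cite{LRZ} and
by intersections of theta divisors in \cite{BR}.

Over $\mathbb{C}$, Frobenius \cite{Frob} knew that a plane quartic is the
leading term of a second order theta function on its Jacobian. Dubrovin
\cite{Dub} recovers curves from such terms, and \cite{ACE} turns this into a
numerical method. We build on this idea and on an identity of Fay \cite{Fay};
see also Welters \cite{Welters}. What we add is that terms of the same order
also determine the twist and the hyperelliptic double cover, together with a
form of the construction that works in every characteristic.

\subsection*{Results in this paper}

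For an \'etale quadratic $k$-algebra $K$, let $K\ast\Jac(Z)$ be the twist of
$\Jac(Z)$ by $K$ and the automorphism $-1$. We write $\mu\ast\Jac(Z)$ when
$K=k[y]/(y^2-\mu)$. The following theorem is proved in Section~\ref{sec:taylor}.

\begin{MT}
Let $k$ be any field, let $n\ge2$, and let $X$ and $Y$ be curves of genus $1$
and $2$ over $k$. Let $G\subset(\Jac(X)\times\Jac(Y))[n]$ be a maximal
isotropic $k$-subgroup scheme, with quotient $A$. Algorithm~\ref{alg:main}
decides which of the following cases occurs, and computes $Z$, $K$ and $k'$.
\begin{enumerate}
\item Over $\kbar$, the variety $A$ is a product of principally polarized
  abelian varieties of smaller dimension.
\item $A\cong K\ast\Jac(Z)$ for a smooth plane quartic $Z$ over $k$ and an
  \'etale quadratic $k$-algebra $K$.
\item $A_{k'}\cong\Jac(Z)$ for a smooth double cover $Z$ of a conic over a
  finite extension $k'$ of $k$, where $k'$ is the smallest extension in $\kbar$
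  over which $A$ is a Jacobian. This extension is purely inseparable, and
  $k'=k$ unless $k$ is imperfect of characteristic $2$.
\end{enumerate}
In cases \textup{(ii)} and \textup{(iii)} the output is unique up to
isomorphism.
\end{MT}

If the characteristic $p$ of $k$ does not divide $n$, or if $k$ is finite, then
there are finitely many $G$, and running through them yields all gluings of $X$
and $Y$ along their $n$-torsion. For $p\mid n$ the subgroups $G$ can move in
families, so we have stated the theorem for one $G$ at a time. The field $k'$
reflects the inseparability of the Torelli map on the hyperelliptic locus in
characteristic $2$, which is due to Landesman \cite{Land}.

The algorithm needs no numerical approximation, level structure or genericity
assumption. For $p\mid n$ it uses elimination to obtain coordinates on $A$, and
we make no claim about its running time. For $p\nmid2n$ it amounts to the
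following formula, in which $\Sigma$ is an explicit divisor on
$\Jac(X)\times\Jac(Y)$ and the $\varphi_g$ are explicit functions; see
Section~\ref{sec:descent}.

\begin{GF}
Suppose that $p\nmid2n$. The sums $\sum_{g\in G(\kbar)}\varphi_g(z)f(z+g)$ with
$f\in L(n\Sigma)$ form a space of dimension $8$. Divide it by a member that is
non-zero at the origin as a section of $\Oc(n\Sigma)$, and expand in odd local
parameters $z_1,z_2,z_3$. We are in case \textup{(ii)} or \textup{(iii)} if and
only if the result has a basis
\[
  1,\qquad z_i^2+\rho_{ii}+\cdots,\qquad 2z_iz_j+\rho_{ij}+\cdots\ \ (i<j),
  \qquad F+\cdots
\]
with quartic forms $\rho_{ij}$ and $F$. Let $\Phi$ be the reduced equation of
$F=0$, and define $\mu$ by
\[
  z_1z_2\rho_{12}-z_1^2\rho_{22}-z_2^2\rho_{11}\equiv
  \mu\,(\partial\Phi/\partial z_3)^2\pmod\Phi .
\]
If $\deg\Phi=4$, then $\mu\in k^*$ and $A\cong\mu\ast\Jac(Z)$ for $Z:\Phi=0$.
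Otherwise $\deg\Phi=2$, the form $\mu$ has degree $4$, and $A\cong\Jac(Z)$ for
$Z:\Phi=0,\ y^2=\mu$.
\end{GF}

\subsection*{Outline}

Section~\ref{sec:criteria} characterizes case (i) by homomorphisms from
elliptic curves, which answers the question in \cite{SW}.
Section~\ref{sec:taylor} proves the Main Theorem and the Gluing Formula.
Section~\ref{sec:conics} returns to $n=2$ and $p\ne2$. There an independent
argument expresses $Z$ as a $3\times3$ determinant and finds all hyperelliptic
gluings. We end by recomputing the example with a rational $70$-torsion point
from \cite{HSS}.

\subsection*{Notations and conventions}

The field $k$ has characteristic $p\ge0$ and algebraic closure $\kbar$. Since
only its Jacobian matters, we take $X$ to be an elliptic curve. We put
$J=\Jac(Y)$ and $A_0=X\times J$. Principally polarized abelian varieties are
identified with their duals, and $u^\dagger$ is the dual of a homomorphism $u$.
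Isomorphisms respect polarizations, and \emph{decomposable} means a non-trivial
polarized product over $\kbar$. Our algorithms assume that one can compute in
$k$ and factor polynomials over it.

\section{Criteria for the quotient to be a Jacobian}\label{sec:criteria}

\begin{definition}
A \emph{gluing datum} is a maximal isotropic subgroup scheme $G\subset A_0[n]$
over $k$, by which we mean one of order $n^3$ on which the Weil pairing is
trivial. It is a \emph{product} if $G=(G\cap X)\times(G\cap J)$.
\end{definition}

The quotient $\pi:A_0\to A=A_0/G$ carries a unique principal polarization with
$\pi^\dagger\pi=n$, and every isogeny from $A_0$ with this property arises in
this way \cite[\S23]{Mum}. We will use the following results of Oort and Ueno
\cite{OU} and of Torelli, the latter in the form given by Serre
\cite[Appendice]{Lauter}. They hold in all characteristics.

\begin{theorem}\label{thm:torelli}
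A principally polarized abelian threefold over $\kbar$ is the Jacobian of a
smooth curve $Z$ if and only if it is indecomposable. Every isomorphism
$\Jac(Z)\to\Jac(Z')$ of such Jacobians has the form $\pm u_*$ for an
isomorphism $u:Z\to Z'$. If $Z$ is hyperelliptic, the sign can be taken to be
$+$. With this convention, $u$ and the sign are unique.
\end{theorem}

The next criterion is modelled on Kani's for two elliptic curves \cite{Kani}.

\begin{proposition}\label{prop:crit}
The quotient $A$ is decomposable if and only if over $\kbar$ there are an
elliptic curve $E$ and a homomorphism $u:E\to A_0$ with $u^\dagger u=n$ and
$u(E[n])\subset G$ as group schemes.
\end{proposition}

\begin{proof}
A decomposable threefold has an elliptic factor. Hence $A$ is decomposable if
and only if there is a map $e:E\to A$ with $e^\dagger e=1$; for the converse,
use the symmetric idempotent $ee^\dagger$. Given $e$, put $u=\pi^\dagger e$.
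Then $u^\dagger u=n$, and $\pi u=ne$ kills $E[n]$. Given $u$, the map $\pi u$
kills $E[n]$, so it equals $ne$ for some $e$. Then
$n^2e^\dagger e=u^\dagger\pi^\dagger\pi u=n^2$.
\end{proof}

\begin{corollary}\label{cor:crit}
Let $n$ be prime, possibly equal to $p$, and suppose that $G$ is not a product.
Then $A$ is decomposable if and only if over $\kbar$ there are an isogeny
$\alpha:E\to X$ and a non-constant map $\phi:Y\to E$ such that
\[
  \deg\alpha+\deg\phi=n\qquad\text{and}\qquad(\alpha,\phi^*)(E[n])\subset G .
\]
In particular, $A$ is indecomposable if $n=2$, or if $X$ is not a geometric
isogeny factor of $J$.
\end{corollary}

\begin{proof}
Write $u=(\alpha,\beta)$. A non-zero $\beta:E\to J$ has the form $\phi^*$, and
$\beta^\dagger\beta=\deg\phi\ge2$. So it suffices to show that neither
component of a map $u$ as in Proposition~\ref{prop:crit} is zero.

As $G=G^\perp$, the projection of $G$ to $X[n]$ is the annihilator of $G\cap X$,
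and likewise for $J$. If $G\cap X\ne0$, then this isotropic group has order $n$
and equals the projection of $G$, so $G$ is a product. Hence $G\cap X=0$. The
projection of $G$ to $J$ therefore has order $n^3$, and $G\cap J$ has order $n$.
If $\beta=0$, then $\alpha$ has degree $n$ and kills $E[n]$, which is
impossible. If $\alpha=0$, then $\beta(E[n])\subset G\cap J$, so $\beta$ factors
through an isogeny of degree at least $n$. This gives the contradiction
$n=\beta^\dagger\beta\ge2n$.
\end{proof}

\section{Gluing via Taylor expansions}\label{sec:taylor}

We first recover the curve and the twist from the second order theta functions
of any principally polarized abelian threefold $A$. In
Section~\ref{sec:descent} we compute these functions for $A=A_0/G$.

\subsection{The polar form of an even function}

We need a symmetric bilinear form attached to an even function. In
characteristic $2$ the quadratic term does not determine such a form, so we
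construct it from the group law.

Let $A$ be an abelian scheme of relative dimension $3$ over a complete
noetherian local ring $R$, for example a field. Let $z=(z_1,z_2,z_3)$ be
parameters along the zero section. They identify the tangent space $T$ with
$R^3$. Let $D_v$ be the invariant derivation attached to $v\in T$. For
$f\in R[[z]]$ put $\bar f=[-1]^*f$, and call $f$ \emph{even} if $\bar f=f$.
Define a triple $I$ of quadratic forms by
\begin{equation}\label{eq:I}
  \bar z=-z+I(z)+(\text{terms of degree at least }3).
\end{equation}

\begin{lemma}\label{lem:polar}
Let $s\in R[[z]]$ be even and let $v\in T$. Then $D_vs=f-\bar f$ for some
$f\in R[[z]]$. The series $s$ has no linear term, and the linear term of $f$
depends only on $s$ and $v$.
\end{lemma}

\begin{proof}
Let $R_1=R[\eps]/(\eps^2)$, let $e\in A(R_1)$ be the point given by $v$, and let
$j$ be the involution of $R_1[[z]]$ induced by $x\mapsto e-x$ on $A$. We claim
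that reduction modulo $\eps$ is a surjection
\begin{equation}\label{eq:surj}
  R_1[[z]]^{j}\longrightarrow R[[z]]^{\mathrm{even}} .
\end{equation}
Since $[2]$ is finite and flat, there are a finite free local $R_1$-algebra
$R_2$ and a point $a\in A(R_2)$ reducing to $0$ with $2a=e$. Invariants commute
with finite free base change, and translation by $a$ conjugates $j$ to $[-1]$.
Both $R_2$ and $R_2/\eps$ are finite free over $R$. So after tensoring with
$R_2$ and translating, \eqref{eq:surj} becomes the surjection
\[
  R[[z]]^{\mathrm{even}}\otimes_RR_2\longrightarrow
  R[[z]]^{\mathrm{even}}\otimes_RR_2/\eps .
\]
The claim follows by faithful flatness.

Choose a $j$-invariant lift $s-\eps f$ of $s$. Its image under $j$ is
$s-\eps D_vs-\eps\bar f$, so $D_vs=f-\bar f$. Evaluating at $0$ shows that even
series have no linear term. Two choices of $f$ differ by an even series.
\end{proof}

\begin{definition}
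The \emph{polar form} of $s$ is the bilinear form $B_s(v,w)=(D_wf)(0)$ on $T$,
where $D_vs=f-\bar f$.
\end{definition}

The polar form is linear in $s$ and commutes with local base change. By the
Leibniz rule,
\begin{equation}\label{eq:leibniz}
  B_{ss'}=s(0)B_{s'}+s'(0)B_s .
\end{equation}
Let $s^{(i)}$ be the term of degree $i$ in $s$. The linear term of
$D_vs=f-\bar f$ reads $\partial_vs^{(2)}=2B_s(v,z)$. Suppose that $2$ is not a
zero divisor in $R$. Then this identity and the cubic term of $\bar s=s$ give
\begin{equation}\label{eq:low}
  B_s\text{ is symmetric},\qquad s^{(2)}=B_s(z,z),\qquad
  s^{(3)}=-B_s(z,I(z)).
\end{equation}

\subsection{The canonical image}

Let $A$ be a principally polarized abelian threefold over $k$, and let $\Lc$ be
the restriction of the Poincar\'e bundle to the diagonal. Over $\kbar$ we have
$\Lc\cong\Mc\otimes[-1]^*\Mc$ for every line bundle $\Mc$ that represents the
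polarization. The bundle $\Lc$ is base point free, $h^0(\Lc)=8$, and all its
sections are even. The last fact is classical for $p\ne2$. It follows for $p=2$
by lifting $A_{\kbar}$ to characteristic $0$, since $H^0(\Lc)$ commutes with
base change.

Fix a section $s_0$ with $s_0(0)\ne0$, and identify a section $s$ with the even
series $s/s_0\in k[[z]]$. Let $\Gamma$ be the $7$-dimensional space of sections
that vanish at $0$. When $A=\Jac(Z)$, we have $T^*=H^0(Z,\omega)$, and we write
$\kappa:Z\to\PP(T)$ for the canonical map. Over $\mathbb{C}$, the following
proposition is a consequence of Fay's identity \cite[Corollary 2.12]{Fay}.

\begin{proposition}\label{prop:fay}
Let $k=\kbar$, let $A=\Jac(Z)$, and let $s\in\Gamma$. Then \eqref{eq:low} holds.
For distinct points $P,P'\in Z$, the section $s$ vanishes at $[P-P']$ if and
only if $B_s(\kappa(P),\kappa(P'))=0$.
\end{proposition}

\begin{proof}
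Let $\Zc$ be the universal deformation of $Z$. Its base $R$ is a power series
ring over $k$ if $p=0$, and over the Witt vectors of $k$ if $p>0$. Its generic
fiber is non-hyperelliptic of characteristic $0$. Lift $z$, $s_0$ and $s$ to
$\Jac(\Zc)$, keeping $s(0)=0$. Then \eqref{eq:low} holds over $R$, and hence
over $k$.

Let $\delta:\Zc\times\Zc\to\Jac(\Zc)$ be the difference map and $\Delta$ the
diagonal. By Riemann's theorem, $\Lc$ pulls back to $\omega(2P')$ under
$P\mapsto[P-P']$. The seesaw principle therefore gives
\[
  \delta^*\Lc\cong(\omega\boxtimes\omega)(2\Delta).
\]
The right side is canonically trivialized on $\Delta$ by $dt\,dt'/(t-t')^2$,
where $t$ is any local coordinate. Scale the isomorphism so that $\delta^*s_0$
restricts to $1$ on $\Delta$. It now suffices to prove that
\[
  \delta^*s=B_s\quad\text{in}\quad
  T^*\otimes T^*=H^0(\omega\boxtimes\omega)\subset H^0(\delta^*\Lc),
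\]
and this can be checked on the generic fiber.

Since $s$ vanishes to order $2$ at the origin, $\delta^*s$ is a bilinear form
$B'\in H^0(\omega\boxtimes\omega)$. Interchanging the factors preserves the
divisor of $\delta^*s_0$ and its restriction to $\Delta$, so it fixes
$\delta^*s_0$. As $s/s_0$ is even, $B'$ is symmetric. Near $\Delta$ we have
\begin{equation}\label{eq:delta}
  z(\delta(t,t'))=(t-t')\,v+O((t-t')^2),
\end{equation}
where $v\,dt$ is the basis of differentials given by $z$. Restricting to
$\Delta$ yields $B'(v,v)=s^{(2)}(v)=B_s(v,v)$ along the canonical curve. The
generic canonical curve lies on no conic, so $B'=B_s$.
\end{proof}

\begin{proposition}\label{prop:F}
If $A$ is decomposable, then the map $s\mapsto B_s$ has rank at most $4$ on
$\Gamma$. Otherwise its image is the $6$-dimensional space of symmetric
bilinear forms, and its kernel is spanned by a series whose leading term is a
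quartic form $F$. If $A_{\kbar}=\Jac(Z)$, then the divisor of $F$ is
$\kappa_*[Z]$.
\end{proposition}

\begin{proof}
We may assume that $k=\kbar$. By \eqref{eq:leibniz}, changing $s_0$ only scales
$B$. If $A=E\times A'$, take $s_0$ to be a product. Then
$\Gamma=\Gamma_E\oplus\Gamma_{A'}\oplus\Gamma_E\Gamma_{A'}$, with summands of
dimensions $1$, $3$ and $3$, and $B$ kills the last one by \eqref{eq:leibniz}.

Now let $A=\Jac(Z)$, and let $\sigma\ne0$ lie in the kernel. By
Proposition~\ref{prop:fay}, $\sigma$ vanishes on the surface $S=\delta(Z\times Z)$.
We claim that its divisor is $\delta_*[Z\times Z]$. This cycle has twice the
numerical class of a theta divisor, because $[-1]$ preserves the class of $Z$.
If $Z$ is not hyperelliptic, then $\delta$ is injective and unramified outside
$\Delta$. So $\operatorname{div}(\sigma)-S$ is effective and numerically
trivial, hence zero. If $Z$ is hyperelliptic, then $S=W_2-g^1_2$ is a symmetric
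theta divisor and $\delta$ has degree $2$. Then $\Lc=\Oc(2S)$, and
$h^0(\Oc(S))=1$ forces $\operatorname{div}(\sigma)=2S$. This proves the claim.
The kernel thus has dimension at most $1$. As $\dim\Gamma=7$ and each $B_s$ is
symmetric, the kernel has dimension $1$ and the image is as stated.

By \eqref{eq:delta}, $\delta$ lifts to the blow-up of $A$ at $0$. The
exceptional plane $\PP(T)$ pulls back to $\Delta$, which maps to it by $\kappa$.
By the projection formula, the strict transform of $\operatorname{div}(\sigma)$
meets $\PP(T)$ in the cycle $\kappa_*[Z]$ of degree $4$. This intersection is
the divisor of the leading term of $\sigma$.
\end{proof}

\subsection{The curve and its twist}\label{sec:twist}

Suppose that $A$ is indecomposable, and scale $F$ to be monic for the
lexicographic order. By Proposition~\ref{prop:F} there are two cases. Either
$F$ is smooth, and we put $\Phi=F$, or $F=\Phi^2$ for a monic smooth conic
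$\Phi$ over $\kbar$. Let $m=\deg\Phi$, let $C$ be the curve $\Phi=0$, and let
$k'$ be generated over $k$ by the coefficients of $\Phi$. Then $k'=k$ unless
$m=p=2$, in which case the coefficients of $\Phi$ are square roots of those of
$F$.

Choose $s_{ij}\in\Gamma$ for $i\le j$, with polar forms $z_i\otimes z_i$ for
$i=j$ and $z_i\otimes z_j+z_j\otimes z_i$ for $i<j$. Let $\rho_{ij}$ be the
quartic term of $s_{ij}$. For a vector $a$ of indeterminates, put
\begin{equation}\label{eq:hN}
  h=z\times I(z),\qquad
  N(a)=\sum_{i\le j}(a\times z)_i(a\times z)_j\,\rho_{ij}(z)
      =\sum_{i\le j}N_{ij}(z)\,a_ia_j ,
\end{equation}
where $\times$ is the cross product. Consider triples $c$ of cubic forms over
$k'$ such that
\begin{equation}\label{eq:c}
  \begin{cases}
    c=h/2&\text{if }p\ne2,\\
    h_ic_j+h_jc_i\equiv N_{ij}\pmod\Phi\quad\text{for all }i<j&\text{if }p=2.
  \end{cases}
\end{equation}

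\begin{theorem}\label{thm:rec}
The linear system \eqref{eq:c} has a solution. For each solution $c$ there are
forms $U$ and $V$ over $k'$ of degrees $4-m$ and $8-2m$, unique modulo $\Phi$,
such that
\begin{equation}\label{eq:UV}
  h-2c\equiv U\,\nabla\Phi,\qquad
  N(a)-(a\cdot c)(a\cdot h-a\cdot c)\equiv V\,(a\cdot\nabla\Phi)^2\pmod\Phi .
\end{equation}
\begin{enumerate}
\item If $m=4$, then $K=k[y]/(y^2-Uy+V)$ is \'etale, and $A\cong K\ast\Jac(Z)$
  for $Z=C$.
\item If $m=2$, then the curve $Z:\Phi=0,\ y^2-Uy+V=0$ in $\PP(1,1,1,2)$ is
  smooth of genus $3$, and $A_{k'}\cong\Jac(Z)$. Every extension of $k$ in
  $\kbar$ over which $A$ is a Jacobian contains $k'$.
\end{enumerate}
\end{theorem}

\begin{proof}
Choose a curve $Z_0$ over $\kbar$ and an isomorphism
$\iota:\Jac(Z_0)\to A_{\kbar}$. It gives a canonical map $\kappa:Z_0\to C$,
which is separable of degree $4/m$. The idea is to compare the two curves
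$\pm\iota(Z_0-P)$, which have the same tangent at the origin.

\emph{Step 1: second order jets.}
Let $P\in Z_0$, with local parameter $t$. The curve $P'\mapsto\iota[P'-P]$ has
an expansion
\[
  z=\gamma(t)=vt+bt^2+O(t^3),
\]
where $v\ne0$ represents $\kappa(P)$. By \eqref{eq:I}, replacing $\iota$ by
$-\iota$ and $t$ by $-t$ keeps $v$ and replaces $b$ by $\bar b=I(v)-b$. Put
$\beta=v\times b$ and $\bar\beta=v\times\bar b$. A change of $t$ replaces
$(v,b)$ by $(\lambda v,\lambda^2b+\lambda'v)$. So as $P$ varies, $\beta$ and
$\bar\beta$ define triples of global sections of $\kappa^*\Oc(3)$. If $m=2$,
they are interchanged by the hyperelliptic involution, which acts as $-1$ on
$\Jac(Z_0)$. We claim that
\begin{equation}\label{eq:norm}
  \beta+\bar\beta=h,\qquad(a\cdot\beta)(a\cdot\bar\beta)=N(a).
\end{equation}

The first identity is clear. For the second, fix $P$ and $a\in\kbar^3$, and
consider the linear form $\ell(z)=\sum\ell_iz_i=(a\times v)\cdot z$. We have
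$\ell(v)=0$, $\ell(b)=a\cdot\beta$ and $\ell(\bar b)=a\cdot\bar\beta$. The
section $s=\sum_{i\le j}\ell_i\ell_js_{ij}$ has polar form $\ell\otimes\ell$. By
Proposition~\ref{prop:fay}, $s(\gamma(t))$ is identically zero, and
\[
  s=\ell(z)^2-\ell(z)\,\ell(I(z))+\sum_{i\le j}\ell_i\ell_j\rho_{ij}(z)+\cdots .
\]
The coefficient of $t^4$ in $s(\gamma(t))$ is therefore
$\ell(b)^2-\ell(b)\ell(I(v))+N(a)|_{z=v}=0$. This proves \eqref{eq:norm}.

\emph{Step 2: the difference of the jets.}
Write the group law as $z+z'+z\star z'+\cdots$, with $\star$ bilinear. Then
$I(z)=z\star z$, and the invariant differentials are $dz-z\star dz+\cdots$.
Their pullback by $\gamma$ is
\[
  \bigl(v+(b-\bar b)\,t+O(t^2)\bigr)\,dt ,
\]
which is an expansion of $\kappa$ at $P$. So wherever $\kappa$ is unramified,
$\beta-\bar\beta=v\times(b-\bar b)$ is non-zero and defines the tangent line to
$C$. Since $\nabla\Phi$ has no zeros on $C$, we obtain
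\begin{equation}\label{eq:eta}
  \beta-\bar\beta=\eta\,\nabla\Phi\qquad\text{with}\qquad
  0\ne\eta\in H^0(Z_0,\kappa^*\Oc(4-m)).
\end{equation}

\emph{Step 3: the coordinate $y$.}
We show that \eqref{eq:c} is solvable, and that every solution satisfies
\begin{equation}\label{eq:y}
  \beta=c+y\,\nabla\Phi\qquad\text{with}\qquad y\in H^0(Z_0,\kappa^*\Oc(4-m)).
\end{equation}
For $p\ne2$, take $y=\eta/2$. Let $p=2$, so that $h=\eta\nabla\Phi$. The
coefficient of $a_ia_j$ in \eqref{eq:norm} gives
$h_i\beta_j+h_j\beta_i=N_{ij}$. Hence \eqref{eq:c} says that $\beta-c$ is
proportional to $\nabla\Phi$, which is \eqref{eq:y}.

As the system is linear, it suffices to find a solution over $\kbar$. If $m=4$,
then $\beta$ is itself a triple of cubic forms. If $m=2$, choose an element
$y_0$ of the $6$-dimensional space $H^0(\kappa^*\Oc(2))$ that is not a quadratic
form. The $10$-dimensional space $H^0(\kappa^*\Oc(3))$ is then the direct sum of
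the cubic forms on $C$ and $y_0$ times the linear forms. Write
$\beta=c+y_0c'$ accordingly. Applying the hyperelliptic involution and
\eqref{eq:eta} shows that $c'$ is proportional to $\nabla\Phi$. So $c$ is a
solution.

\emph{Step 4: the equation.}
Put $\bar y=y-\eta$, so that $\bar\beta=c+\bar y\nabla\Phi$, and let
$U=y+\bar y$ and $V=y\bar y$. For $m=4$ these are constants. For $m=2$ they are
invariant under the hyperelliptic involution, and hence given by forms.
Substitution in \eqref{eq:norm} gives \eqref{eq:UV}. These congruences are
linear over $k'$ and determine $U$ and $V$ modulo $\Phi$, so we can take $U$ and
$V$ over $k'$.

If $m=4$, the roots $y$ and $\bar y$ are distinct, so $K$ is \'etale. If $m=2$,
then $y\ne\bar y$ shows that $(\kappa,y)$ maps $Z_0$ birationally onto the
double cover $Z_{\kbar}$ of $C$. This cover has arithmetic genus $3$, so the map
is an isomorphism.

\emph{Step 5: descent.}
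Identify $Z_0$ with $Z_{\kbar}$, by $\kappa$ if $m=4$ and by $(\kappa,y)$ if
$m=2$. Now $\iota$ is a homomorphism between abelian varieties defined over
$k'$, so it is defined over a separable extension of $k'$
\cite[Theorem 3.19]{Conrad}. Let $\tau\in\Aut(\kbar/k')$. By
Theorem~\ref{thm:torelli} we have $\iota^\tau=\pm\iota\circ u_*$ with
$u\in\Aut(Z_{\kbar})$, where the sign is $+$ if $m=2$.

The pair $(\kappa,y)$ was constructed from $\iota$ using only $z$, $\Phi$ and
$c$, which are defined over $k'$. The same construction attaches
$(\kappa^\tau,y^\tau)$ to $\iota^\tau$, attaches $(\kappa,y)\circ u$ to
$\iota\circ u_*$, and attaches $(\kappa,\bar y)$ to $-\iota$. If $m=2$, then
$(\kappa,y)$ is the identity of $Z$, so $u=1$ and $\iota^\tau=\iota$. If $m=4$,
then $\kappa$ is the identity of $Z$, so again $u=1$. In this case
$\iota^\tau=\iota$ if $\tau(y)=y$, and $\iota^\tau=-\iota$ if $\tau(y)=\bar y$.
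This gives the isomorphisms in (i) and (ii).

Finally, if $A$ is the Jacobian of a curve over an extension of $k$, then the
canonical image $C\subset\PP(T)$ is defined over that extension, and so is its
monic equation $\Phi$.
\end{proof}

\subsection{Theta functions on the quotient}\label{sec:descent}

We return to $\pi:A_0\to A=A_0/G$. Let $\infty+\infty'$ be an effective
canonical divisor on $Y$ over $k$, and put
\[
  \Theta_0=\{0\}\times J+X\times(Y-\infty),\qquad
  \Sigma=\Theta_0+[-1]^*\Theta_0 .
\]
The theta divisor $\Theta_0$ is defined over $k(\infty)$. Since $[-1]$ takes
$Y-\infty$ to $Y-\infty'$, the divisor $\Sigma$ is defined over $k$.

Let $g$ be a point of $G$ with values in an artinian local $k(\infty)$-algebra,
and let $t_g$ be translation by $g$. As $ng=0$, the divisor
$n(t_g^*\Theta_0-\Theta_0)$ is that of a function $\psi_g$. Writing $z$ for a
variable point of $A_0$, put
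\begin{equation}\label{eq:phi}
  \varphi_g(z)=\psi_g(z)/\psi_g(-z-g).
\end{equation}
This function does not depend on the scaling of $\psi_g$, and its divisor is
$n(t_g^*\Sigma-\Sigma)$. For $j\ge1$ let
\begin{equation}\label{eq:W}
  \mathcal{W}_j=\{f\in L(jn\Sigma):\varphi_g(z)^jf(z+g)=f(z)\text{ for all }g\}.
\end{equation}
It is enough to take for $g$ the tautological points over the local rings of
$G_{k(\infty)}$. So \eqref{eq:W} is a finite linear system over $k$.

\begin{proposition}\label{prop:W}
There is an isomorphism $\pi^*\Lc\cong\Oc(n\Sigma)$ over $k$, and it identifies
$H^0(A,\Lc^j)$ with $\mathcal{W}_j$. If $p\nmid n$, then $\mathcal{W}_1$ is the
image of $L(n\Sigma)$ under
\begin{equation}\label{eq:trace}
  f\longmapsto\sum_{g\in G(\kbar)}\varphi_g(z)f(z+g).
\end{equation}
\end{proposition}

\begin{proof}
All assertions can be checked over $\kbar$. As $\pi^*$ is surjective on
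$\operatorname{Pic}^0$, we can choose $\Mc$ representing the polarization of $A$
with $\pi^*\Mc\cong\Oc(n\Theta_0)$. Then $\pi^*\Lc\cong\Oc(n\Sigma)$.

The natural action of $g$ on $\pi^*\Mc$ has the form
$f\mapsto\psi_g(z)f(z+g)$, for scalings of the $\psi_g$ such that
$\psi_g(z)\psi_{-g}(z+g)=1$. The multiplier for $\pi^*[-1]^*\Mc$ is then
$\psi_{-g}(-z)=1/\psi_g(-z-g)$. So the multiplier for $\pi^*\Lc$ is $\varphi_g$.
By descent along the $G$-torsor $\pi$, the sections of $\Lc^j$ are the invariant
sections of $\pi^*\Lc^j$. If $p\nmid n$, then \eqref{eq:trace} is $n^3$ times
the projection onto the invariants.
\end{proof}

\begin{remark}
Sums like \eqref{eq:trace} are used in \cite{LR,CE}, and the following recipe
for $\psi_g$ is as in \cite{CE}. Let $g=(g_1,[\mathfrak{d}])\in G(\kbar)$, with
$n\mathfrak{d}=\operatorname{div}(w)$ on $Y$. Then $\psi_g$ is the product of a
function on $X$ with divisor $n(-g_1)-n(0)$ and the function on $J$ whose value
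at $[P_1+P_2-\infty-\infty']$ is
\[
  \frac{1}{w(P_1)w(P_2)}
  \left(\frac{\det(u_i(P_j))}{\det(u_i'(P_j))}\right)^{n} .
\]
Here $u_1,u_2$ is a basis of $L(\infty+2\infty'-\mathfrak{d})$, and $u_1',u_2'$
is a basis of $L(\infty+2\infty')$.
\end{remark}

\subsection{The algorithm}

The surface $J$ is obtained from $\Sym^2Y$ by contracting the canonical pencil.
Its Riemann--Roch spaces thus consist of symmetric functions on $Y\times Y$ with
bounded poles. Together with the addition of divisors on $Y$, this gives
projective equations for $J$ and its group law in any characteristic; compare
\cite[Chapters 2 and 3]{CF}.

\begin{algorithm}\label{alg:main}
This algorithm glues curves of genus $1$ and $2$ along a given subgroup scheme.

\emph{Input}: Equations over $k$ for $X$, $Y$ and a gluing datum
$G\subset A_0[n]$.

\emph{Output}: The case of the Main Theorem that occurs, with $(Z,K)$ or
$(Z,k')$.

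\emph{Steps}:
\begin{enumerate}
\item Compute $\mathcal{W}_1$ by \eqref{eq:W}, or by \eqref{eq:trace} if
  $p\nmid n$. Choose $s_0$ and a basis of $\Gamma$.
\item If $p\nmid n$, choose local parameters $z$ at the origin of $A_0$. If
  $p\mid n$, compute $\mathcal{W}_2$. Find by elimination the image
  $A\subset\PP^{63}$ of $A_0$ under $\mathcal{W}_2$ and the image of the graph
  of addition, and choose local parameters $z$ at the origin of $A$.
\item Compute $B$ on $\Gamma$. If $p\ne2$, polarize the quadratic terms. If
  $p=2$, find $r\ge2$ such that no solution of $f\equiv\bar f\bmod(z)^r$ has a
  linear term, and solve $D_vs\equiv f-\bar f\bmod(z)^r$. If $B$ has rank less
  than $6$, return ``decomposable''.
\item Read off $F$ and the $\rho_{ij}$ from the quartic terms. Determine $\Phi$
  and $k'$, and compute $h$ and $N$ by \eqref{eq:hN}.
\item Solve the linear systems \eqref{eq:c} and \eqref{eq:UV}. Return $(Z,K)$ or
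  $(Z,k')$ as in Theorem~\ref{thm:rec}.
\end{enumerate}
\end{algorithm}

\begin{proof}[Proof of the Main Theorem]
Step (i) computes $H^0(A,\Lc)$ by Proposition~\ref{prop:W}. If $p\nmid n$, then
$\pi$ is \'etale and identifies the formal groups of $A_0$ and $A$. If
$p\mid n$, then Step (ii) gives $A$ with its group law, because $\Lc^2$ is very
ample. In both cases we can expand the elements of $\Gamma$, the series
$\bar z$ and the derivations $D_v$ to any order.

In Step (iii), the solutions of $f=\bar f$ in $k[[z]]/(z)^r$ form an inverse
system of finite-dimensional vector spaces, whose limit is the space of even
series. By the Mittag-Leffler property, their image modulo $(z)^2$ agrees for
large $r$ with the image of the limit. So a suitable $r$ exists by
Lemma~\ref{lem:polar}, and it is found by trying $r=2,3,\dots$. For this $r$,
every solution of $D_vs\equiv f-\bar f$ has the same linear term as an exact
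solution. The output is now correct by Proposition~\ref{prop:F} and
Theorem~\ref{thm:rec}.

For uniqueness, two possible outputs give an isomorphism $\pm u_*$ between their
Jacobians over a separable extension. Its Galois conjugates are obtained by
multiplying it by the product of the two twisting characters, which is trivial
in the hyperelliptic case. By the uniqueness in Theorem~\ref{thm:torelli}, $u$
is Galois invariant and the characters agree.
\end{proof}

\begin{proof}[Proof of the Gluing Formula]
Odd parameters exist, since we can replace $z$ by $(z-\bar z)/2$. The criterion
is Proposition~\ref{prop:F} combined with \eqref{eq:low}. We have $I=0$, so
$h=c=0$ and $U=0$. Take $a=(0,0,1)$ in \eqref{eq:UV}, and put $\mu=-V$. The
resulting congruence determines $\mu$ modulo $\Phi$ because
$\partial\Phi/\partial z_3\ne0$. Indeed, otherwise a common zero of the other
two partial derivatives would be a singular point of $C$, by Euler's identity.
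\end{proof}

\begin{remark}
The product structure of $A_0$ was used only to write down $\Theta_0$ and
$\psi_g$. So the algorithm applies equally to quotients of a product of three
elliptic curves, or of a Jacobian of genus $3$.
\end{remark}

\section{Gluing via a pencil of conics}\label{sec:conics}

In this section $n=2$ and $p\ne2$, and $G$ is not a product.

\subsection{Gluing data as conics}

We recall the description of $G$ from \cite[\S\S1.2--1.3]{HSS}. There is an
equation $Y:y^2=q(x)r(x)$ over $k$, where $r$ is a quartic with roots
$\beta_1,\dots,\beta_4$ and $q$ is a quadratic with roots $\beta_5,\beta_6$; a
root at infinity is allowed. There is also a Galois equivariant matching of the
points $T_2,T_3,T_4$ of order $2$ on $X$ with the partitions of
$\{\beta_1,\dots,\beta_4\}$ into pairs, in which $T_j$ corresponds to the
partition containing $\{\beta_1,\beta_j\}$. If $Q_j\in Y$ lies over $\beta_j$,
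then
\[
  G=\bigl\langle(0,[Q_5-Q_6]),\ (T_j,[Q_j-Q_1])\text{ for }j=2,3,4\bigr\rangle .
\]

Put $\nu(x)=(1,x,x^2)$. We identify a quadratic polynomial with its vector of
coefficients in increasing degree, and so with a line in the plane with
coordinates $\nu_0,\nu_1,\nu_2$. Symmetric matrices are identified with bilinear
forms and with conics, and $M^*$ denotes the adjugate of $M$. For
$r=\sum r_ix^i$, let
\[
  \Omega=\begin{pmatrix}0&0&1/2\\0&-1&0\\1/2&0&0\end{pmatrix},\qquad
  M_t=\begin{pmatrix}r_0&r_1/2&0\\r_1/2&r_2&r_3/2\\0&r_3/2&r_4\end{pmatrix}
  +t\,\Omega .
\]
The conic $\Omega$ is parametrized by $\nu(x)$, and $M_t(\nu,\nu)=r$. The three
roots $t_2,t_3,t_4$ of $\det M_t$ give the line pairs through
$\nu(\beta_1),\dots,\nu(\beta_4)$, and so correspond to the three partitions. We
use the classical resolvent formula (see \cite{AKM}): for any separable quartic
$r$,
\begin{equation}\label{eq:jac}
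  \text{the Jacobian of }u^2=r(x)\text{ is }y^2=-\det M_t ,
\end{equation}
and $(t_j,0)$ is the class of $(\beta_j,0)-(\beta_1,0)$.

Write $X:y^2=p_X(x)$ with $p_X$ cubic. The M\"obius transformation that sends
each $x(T_j)$ to $t_j$ is defined over $k$. Let $t_0\in\PP^1(k)$ be the image of
$\infty$. If $t_0\ne\infty$, put $M=M_{t_0}$, which is non-singular. The roots of
$\det(\Omega-xM)$ are $x_j=1/(t_0-t_j)$, an affine function of $x(T_j)$. So for
some $d\in k^*$ we can write
\[
  X:d\,y^2=\det(\Omega-xM),\qquad T_j=(x_j,0).
\]
If $t_0=\infty$, we can similarly write $X:d\,y^2=-\det M_t$ with $T_j=(t_j,0)$.

\subsection{The closed formula}

\begin{theorem}\label{thm:two}
Let $v=(a^2,2ab,b^2)$ be the vector of $(a+bx)^2$. If $t_0\ne\infty$, put
$\mu=-d\,M^*(q,q)$.
\begin{enumerate}
\item If $t_0\ne\infty$ and $\mu\ne0$, then the quartic in $(a:b:w)$ given by
  \begin{equation}\label{eq:Z}
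    Z:\ \det(M)\,w^4-d\,M^*(q,v)\,w^2-\tfrac14d^2\,M(q\times v,q\times v)=0
  \end{equation}
  is smooth, and $A\cong\mu\ast\Jac(Z)$.
\item If $t_0\ne\infty$ and $\mu=0$, then $A$ is the Jacobian of the
  hyperelliptic curve
  \[
    Z:\ 2\det(M)\,w^2=d\,M^*(q,v),\quad u^2=-d\,M^*(v,v).
  \]
\item If $t_0=\infty$, then $A$ is the Jacobian of the hyperelliptic curve
  $Z:w^2=d\,q(x),\ u^2=d\,r(x)$.
\end{enumerate}
\end{theorem}

Let $q\circ v=(qv^{\mathrm t}+vq^{\mathrm t})/2$ be the conic formed by the lines
$q$ and $v$. Its adjugate is $-\frac14(q\times v)(q\times v)^{\mathrm t}$, so the
left side of \eqref{eq:Z} equals $w^{-2}\det(w^2M-d\,q\circ v)$.

\begin{proof}
Case (iii) is classical. The curve $Z$ is a double cover of $u^2=dr$, of $Y$ and
of the conic $w^2=dq$. By \eqref{eq:jac}, pullback along the first two maps
gives $\pi:X\times J\to\Jac(Z)$ with $\pi^\dagger\pi=2$. For $j\le4$ the points
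$(\beta_j,0)$ and $Q_j$ have the same pullback. The pullback of $Q_5-Q_6$ comes
from the conic and is principal. So $\ker\pi=G$.

In cases (i) and (ii), twisting both $X$ and $Y$ by $d$ twists $A$ by $d$ and
replaces $(d,q)$ by $(1,dq)$. We may therefore assume that $d=1$.

\emph{Step 1: a smooth family.}
Let $\mathcal{T}$ be the variety of triples $(q,M,s)$ such that $\det M\ne0$, the
sextic $qr$ with $r=M(\nu,\nu)$ is separable, and $s^2=-M^*(q,q)$. It is
irreducible, and it is smooth because $M^*q\ne0$. Over $\mathcal{T}$ consider
the curves
\[
  E:\ u^2=-M^*(v,v),\qquad
  \Zc:\ u^2=-M^*(v,v),\quad 2\det(M)\,w^2=M^*(q,v)+su .
\]
Where $s\ne0$, eliminating $u$ identifies $\Zc$ with \eqref{eq:Z}, by the
identity
\[
  M^*(q,q)M^*(v,v)-M^*(q,v)^2=\det(M)\,M(q\times v,q\times v).
\]
For the quartic $-M^*(v,v)$, the cubic in \eqref{eq:jac} is
$4\det(M^*-t\Omega^*)$ up to a shift of $t$. Since
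$M(M^*-t\Omega^*)\Omega=\det(M)\Omega-tM/4$, the substitution $t=4\det(M)x$ turns
this cubic into $16\det(M)^2\det(\Omega-xM)$. Hence $E$ is smooth and
$\Jac(E)\cong X$, by an isomorphism that does not involve $s$.

In the space $\PP^3$ with coordinates $(v:u)$, the curve $E$ is the intersection
of the cone $\Omega^*(v,v)=0$ and the smooth quadric $u^2+M^*(v,v)=0$. The
double cover $f:\Zc\to E$ is branched along the tangent plane to this quadric at
$(q:s)$. That point is not on the cone, as $q$ is separable. The tangent plane
cuts the quadric in two lines through $(q:s)$. Each of them meets the cone in
two distinct points, unless it projects to a common tangent of $M^*$ and
$\Omega^*$ through $q$. Dually, this would be a common point of $M$, $\Omega$ and
the line $q$, that is, a common root of $q$ and $r$. So there are four distinct
branch points, and $\Zc$ is smooth of genus $3$ over all of $\mathcal{T}$.

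We will construct an isogeny $\pi:X\times J\to\Jac(\Zc)$ with kernel $G$ and
$\pi^\dagger\pi=2$, which changes sign under the involution
$\theta:(s,u)\mapsto(-s,-u)$. Specializing it proves (i) and (ii). Homomorphisms
of abelian schemes over a normal base extend from the generic point
\cite[Proposition I.2.7]{FC}. So we now work over $k(\mathcal{T})$, and write
$Z$ for the generic fiber of $\Zc$.

\emph{Step 2: a correspondence.}
The restriction of $M$ to the line $q$ has discriminant $-M^*(q,q)=s^2$, up to
the square of a function of $q$. So this line meets $M$ in two rational points
$\xi$ and $\xi'$, which $\theta$ interchanges. Neither lies on $\Omega$.

For a general point $(a:b:w)$ of $Z$, the conic $w^2M-q\circ v$ is singular and
meets the line $q$ exactly in $\xi$ and $\xi'$. It is thus the union of a line
$\lambda$ through $\xi$ and a line $\lambda'$ through $\xi'$. As polynomials,
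$\lambda\lambda'=w^2r-(a+bx)^2q$. Hence
\[
  \lambda(x)=0,\qquad wy=(a+bx)\,q(x)
\]
defines a divisor $D$ of degree $2$ on $Y$. Similarly $\lambda'$ defines $D'$,
and $D+D'+Q_5+Q_6$ is tricanonical.

The lines through $\xi$ cut out on $\Omega$ the orbits of an involution $\tau$
of the $x$-line. The map $(a:b:w)\mapsto D$ is birational onto the curve of all
divisors $P+P'$ with $x(P')=\tau(x(P))$. To invert it, take a general such
divisor, with line $\lambda$. There are unique $a,b$ such that $y=(a+bx)q$ at $P$
and $P'$, and then $r-(a+bx)^2q=\lambda\lambda'$ for some $\lambda'$. The
quadratic forms $M-q\circ v$ and $\lambda\circ\lambda'$ agree on $\Omega$ and at
$\xi$, so they are equal, and $(a:b:1)\in Z$.

Let $g:\Jac(Z)\to J$ be induced by $(a:b:w)\mapsto D$, and let a bar denote the
hyperelliptic involution of $Y$. The transposed correspondence $g^*$ induces
$g^\dagger$. It sends $P$ to the two points $P+P'$ and $P+\bar P'$ of $Z$, so
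$gg^\dagger=2$. The involution $w\mapsto-w$ replaces $D$ by $\bar D$, so
$gf^*=0$. Therefore $\pi=(f^*,g^\dagger)$ satisfies $\pi^\dagger\pi=2$. The
involution $\theta$ acts as $-1$ on $\Jac(E)$ and interchanges $D$ and $D'$, so
it changes the sign of $\pi$.

\emph{Step 3: the kernel.}
The line $\lambda$ defines a map of degree $4$ from $Z$ to the pencil of lines
through $\xi$. It factors through $f$. Its fiber over the line through
$\nu(x(P))$ is the divisor $g^*P+g^*\bar P$. The fiber over $q$ thus equals both
$2g^*Q_5$ and $2g^*Q_6$, so $g^*Q_5=g^*Q_6$. For $j\le4$, the divisor $g^*Q_j$
consists of two points interchanged by $w\mapsto-w$. Hence $g^*Q_j=f^*R_j$, where
$R_j$ is the ramification point of $E$ over the line through $\xi$ and
$\nu(\beta_j)$. As $\ker\pi$ has order $8$, it is generated by $(0,[Q_5-Q_6])$
and the points $([R_j-R_1],[Q_j-Q_1])$.

It remains to see that $[R_j-R_1]=T_j$. Projections of the conic $M$ from two of
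its points differ by a projectivity. So the four lines joining $\xi$ to the
$\nu(\beta_j)$ have the same cross ratio as the tangent to $M$ at $\nu(\beta_1)$
and the three lines joining $\nu(\beta_1)$ to the other $\nu(\beta_j)$. The
latter are the tangents at $\nu(\beta_1)$ to the conics $\Omega-xM$ for
$x=\infty,x_2,x_3,x_4$. Hence some geometric isomorphism $\Jac(E)\to X$ sends
each $[R_j-R_1]$ to $T_j$. The generic curve $X$ has no automorphisms other than
$\pm1$, so the isomorphism of Step 1 does so too.
\end{proof}

\begin{remark}
The curve of divisors in Step 2 lies over a plane section of the Kummer surface
through two nodes, as in \cite[\S3]{HSS}.

The gluing is hyperelliptic exactly when $t_0=\infty$ or $M$ is tangent to the
line $q$. The cross ratio criterion mentioned without proof in
\cite[\S1.4]{HSS} accounts only for the first possibility. For generic $Y$, the
second gives two values of $t_0$. They generate the extension of
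$k(\beta_1,\dots,\beta_6)$ by $\sqrt{r(\beta_5)r(\beta_6)}$, so the cross ratios
of the corresponding $X$ are not cross ratios of four of the $\beta_j$.
\end{remark}

\subsection{An example}

\begin{example}
Let $k=\mathbb{Q}$, and take the curves
\[
  X:y^2=4x^3+5x^2-98x+157,\qquad Y:y^2=(x^2+x-1)(x^4-x^3+2x^2-x-1).
\]
It is shown in \cite{HSS} that they have a unique gluing datum for $n=2$ that is
not a product, and that $A$ has a rational point of order $70$.

Let $\vartheta^3+2\vartheta+1=0$. The root $(-19+7\vartheta-13\vartheta^2)/4$ of
$p_X$ is matched with the root $2+\vartheta+\vartheta^2$ of
$4\det M_t=t^3-2t^2+5t-8$. The M\"obius transformation is given by
$(5t-8)(5x-11)=-32$. Thus $t_0=8/5$ and $d=5$, and
\[
  M=\frac1{10}\begin{pmatrix}-10&-5&8\\-5&4&-5\\8&-5&10\end{pmatrix},\qquad
  \det M=-\frac{32}{125},\qquad M^*(q,q)=-4 .
\]
So $\mu=20$. With $(a,b,w)=(y,-z,5x)$, Theorem~\ref{thm:two} gives
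$A\cong5\ast\Jac(Z)$ for
\[
  Z:\ 32x^4-(3y^2-132yz+37z^2)\,x^2+3y^4-14y^3z+7y^2z^2-6yz^3-2z^4=0 .
\]

The equation in the arXiv text of \cite{HSS} has the opposite sign in the terms
with $x^2$. A point count confirms the sign above. Both $X$ and $Y$ have $5$
points over $\mathbb{F}_3$, and $5$ is not a square modulo $3$, so $Z$ must have
$2$ points over $\mathbb{F}_3$. Our equation gives $2$ points, and the one with
the opposite sign gives $4$.
\end{example}

\end{document}
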